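\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\mb}{\overline{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of heat kernel estimates]
{A short proof of heat kernel estimates\\ for non-symmetric L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

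\begin{document}

\begin{abstract}
We consider pure-jump L\'evy processes in $\Rd$ whose jump density is comparable
with a radially non-increasing function. Grzywny and Szczypkowski characterized
those of them whose heat kernel obeys natural upper bounds, together with all
its derivatives, and a natural lower bound. We give a short self-contained proof
of their theorem. It uses a single rescaling and treats all times at once.
The lower bound comes from comparing one moment of the symmetric small jumps
with a Gaussian moment.
\end{abstract}

\maketitle

\section{Introduction}

The density of the isotropic $\alpha$-stable process is comparable with
$t^{-d/\alpha}\wedge t|x|^{-d-\alpha}$ (\cite{BG}). Bounds of this shape have
since been found for anisotropic stable processes (\cite{BS}), for isotropic
unimodal processes (\cite{BGR}, \cite{GRT}), and under general assumptions on the
jump measure (\cite{Sz}, \cite{KK}, \cite{KS}). Without symmetry the lower bound
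is the harder one, because the Fourier inversion formula no longer shows where
the density is large. Grzywny and Szczypkowski \cite{GS} obtained both bounds
for jump measures comparable with an isotropic unimodal one. The purpose of this
note is to prove their result by elementary means.

We first describe the setting. Let $Y=(Y_t)_{t\geq0}$ be a L\'evy process in
$\Rd$, $d\in\N$, with no Gaussian part, with drift $b\in\Rd$ and with L\'evy
measure $N(dz)=n(z)\,dz$. Thus $\E e^{i\sprod{\xi}{Y_t}}=e^{-t\Psi(\xi)}$, where
\[
\Psi(\xi)=-i\sprod{\xi}{b}
+\int_{\Rd}\big(1-e^{i\sprod{\xi}{z}}+i\sprod{\xi}{z}\ind_{|z|<1}\big)\,n(z)\,dz\,.
\]
The density of $Y_t$, if there is one, is denoted by $p(t,x)$. For $r>0$ put
\begin{gather*}
h(r)=\int_{\Rd}\Big(1\wedge\frac{|z|^2}{r^2}\Big)n(z)\,dz\,,\qquad
K(r)=r^{-2}\int_{|z|<r}|z|^2n(z)\,dz\,,\\
b_r=b+\int_{\Rd}z\,\big(\ind_{|z|<r}-\ind_{|z|<1}\big)\,n(z)\,dz\,.
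\end{gather*}
As in \cite{GS}, {\bf the condition $h(0^+)=N(\Rd)=\infty$ is in force
throughout}. Then $h$ is a decreasing bijection of $(0,\infty)$, and we write
\[
r_t=h^{-1}(1/t)\,,\qquad t>0\,.
\]

\begin{theorem}[{\cite[Theorem~1.1]{GS}}]\label{thm:main}
Suppose that $n(x)\approx g(|x|)$, where $g\colon[0,\infty)\to[0,\infty]$ is
non-increasing. For each $T\in(0,\infty]$ the three conditions below are
equivalent.
\begin{enumerate}
\item[\it (a)] For some $c\geq1$ we have $h(r)\leq cK(r)$, $0<r<T$.
\item[\it (b)] For some $c>0$ we have
\[
\int_{\Rd}e^{-t\Re\Psi(\xi)}\,d\xi\leq c\,r_t^{-d}\,,\qquad 0<t<T\,.
\]
\item[\it (c)] For $0<t<T$ the variable $Y_t$ has a smooth density, and to each
$\beta\in\N_0^d$ there corresponds $c\geq1$ such that, for $0<t<T$ and $x\in\Rd$,
\begin{align*}
|\partial_x^\beta p(t,x+tb_{r_t})|
&\leq c\,r_t^{-|\beta|}\Big(r_t^{-d}\wedge\frac{tK(|x|)}{|x|^d}\Big),\\
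p(t,x+tb_{r_t})&\geq c^{-1}\big(r_t^{-d}\wedge t\,n(x)\big).
\end{align*}
\end{enumerate}
Moreover, for each $R\in(0,\infty]$ the next two conditions are equivalent.
\begin{enumerate}
\item[\it (d)] For some $c\geq1$ we have $K(|x|)|x|^{-d}\leq c\,n(x)$, $0<|x|<R$.
\item[\it (e)] For some $\eta\in[0,2)$ and $c\in(0,1]$ we have
$c\lambda^{d+\eta}g(\lambda r)\leq g(r)$, $0<\lambda\leq1$, $0<r<R$.
\end{enumerate}
\end{theorem}

In (c) the first minimum is read as $r_t^{-d}$ at $x=0$. For isotropic unimodal
processes the majorant $tK(|x|)|x|^{-d}$ goes back to \cite[Theorem~5.4]{GRT}.

The only earlier proof known to us is that of \cite{GS}, and it rests on three
substantial results. The upper bound is deduced from the derivative estimates of
Kaleta and Sztonyk \cite[Theorem~3]{KS}. The lower bound is deduced from the
near-diagonal estimate \cite[Theorem~5.2]{GS2}, by a further decomposition of the
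process and a separate argument for larger times \cite[Theorem~4.6]{GS}. The
passage between the conditions uses the equivalences of \cite[Theorem~3.1]{GS2}.

None of these is needed here. We use only the L\'evy--Khintchine formula
(\cite{Sato}) and standard properties of the Fourier transform. The main new step
is Lemma~\ref{lem:moment}. A symmetric infinitely divisible law with bounded
jumps has non-negative cumulants, so its even moments are at least the Gaussian
ones. It therefore has mass far from the origin, and unimodality turns this into
a pointwise lower bound on a large ball. Two other shortcuts are that the upper
bound is read off term by term from a Poisson series, and that (b) and (c) both
give (a) by Chebyshev's inequality.

The remaining ideas are borrowed. Cutting the jumps at the natural scale is the
method of \cite{BS}, \cite{Sz} and \cite{KS}, and Lemma~\ref{lem:schwartz} is a
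version of the Fourier estimates in \cite[Section~2]{SSW}. Bounding a convolution
through its largest summand is a standard device for heavy tails, and the last
line of the proof of Lemma~\ref{lem:moment} is of Paley--Zygmund type. The idea of
splitting off a symmetric part comes from \cite{GS2}, and the passage from
near-diagonal to off-diagonal lower bounds by one large jump is as in
\cite[Section~4]{GS}. Lemma~\ref{lem:unimodal} is due to Watanabe \cite{W}. The
equivalence of (d) and (e) already has a short proof in \cite[Lemma~7.3]{GS},
which we follow.

In Section~\ref{sec:dec} we rescale and decompose $Y_t$.
Sections~\ref{sec:up} and~\ref{sec:low} contain the upper and the lower bounds,
and Theorem~\ref{thm:main} is proved in Section~\ref{sec:eq}.
Section~\ref{sec:app} is an appendix with the two known facts on unimodal
functions.

We close with the notation. The open ball with centre $x$ and radius $\rho$ is
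$B(x,\rho)$, we put $B_\rho=B(0,\rho)$, and $\omega_d$ is the area of the unit
sphere. The symbol $\approx$ means two-sided comparability with a constant
factor. After multiplying $g$ by a constant we may and do assume that
\begin{equation}\label{eq:kappa}
g(|x|)\leq n(x)\leq\kappa\,g(|x|)\,,\qquad x\in\Rd\,.
\end{equation}
In Sections~\ref{sec:dec}--\ref{sec:low} the letters $c$, $C$ stand for positive
constants that may change from line to line. They depend only on $d$, $\kappa$,
the number $c_0$ in \eqref{eq:H}, and the indices $\beta$, $j$ where these occur.
In particular they do not depend on $t$.

\section{Rescaling and decomposition}\label{sec:dec}

The function $K$ is continuous, and it is positive because $N(B_s)=\infty$.
Fubini's theorem gives $h(s)=2\int_s^\infty K(u)u^{-1}du$, and the monotonicity
of $g$ gives $s^2K(s)\geq g(s)\int_{B_s}|z|^2dz$. Hence
\begin{equation}\label{eq:basic}
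h'(s)=-\frac{2K(s)}{s}\,,\qquad
g(s)\leq\frac{d+2}{\omega_d}\,\frac{K(s)}{s^d}\,,\qquad s>0\,.
\end{equation}

Fix $t>0$, write $r=r_t$, and define
\[
X=\frac{Y_t-tb_r}{r}\,,\qquad m(z)=tr^dn(rz)\,,\qquad \gamma(z)=tr^dg(r|z|)\,.
\]
Then $\gamma\leq m\leq\kappa\gamma$ and $\int(1\wedge|z|^2)m(z)\,dz=th(r)=1$.
By the definition of $b_r$,
\begin{equation}\label{eq:X}
\E e^{i\sprod{\xi}{X}}
=\exp\int_{\Rd}\big(e^{i\sprod{\xi}{z}}-1-i\sprod{\xi}{z}\ind_{|z|<1}\big)\,m(z)\,dz\,.
\end{equation}
We shall use the non-decreasing function
\[
V(\rho)=\int_{|z|<\rho}|z|^2m(z)\,dz=t\rho^2K(r\rho)\,,\qquad\rho>0\,.
\]
Note that $V(1)=K(r)/h(r)\leq1$.

For a measurable function $0\leq\mu\leq m$, let $U_\mu$ be a random vector with
characteristic function $e^{-\varphi_\mu}$, where
\[
\varphi_\mu(\xi)=\int_{|z|<1}\big(1-e^{i\sprod{\xi}{z}}+i\sprod{\xi}{z}\big)\,\mu(z)\,dz\,.
\]
It has mean zero, and
\begin{equation}\label{eq:var}
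\E|U_\mu|^2=\int_{|z|<1}|z|^2\mu(z)\,dz\leq V(1)\leq1\,.
\end{equation}
Put $\mb=m\ind_{B_1^c}$ and $\Lambda=\|\mb\|_1\leq1$. By \eqref{eq:X}, $X$ is
distributed as the sum of $U_m$ and an independent compound Poisson vector with
L\'evy density $\mb$. Thus, with $\mb^{*0}=\delta_0$,
\begin{equation}\label{eq:law}
\operatorname{Law}(X)=e^{-\Lambda}\sum_{k=0}^\infty\frac1{k!}\,
\operatorname{Law}(U_m)*\mb^{*k}.
\end{equation}

{\bf From here to the end of Section~\ref{sec:low} we assume} that for some
$c_0\geq1$,
\begin{equation}\label{eq:H}
h(s)\leq c_0K(s)\,,\qquad 0<s\leq r\,.\tag{H}
\end{equation}
Let $\alpha=2/c_0$. By \eqref{eq:basic} and \eqref{eq:H}, the function
$s^\alpha h(s)$ is non-increasing on $(0,r]$. Therefore
\begin{equation}\label{eq:V}
V(\rho)\geq c_0^{-1}\rho^2\,th(r\rho)\geq c_0^{-1}\rho^{2-\alpha}\,,
\qquad 0<\rho\leq1\,.
\end{equation}

\begin{lemma}\label{lem:schwartz}
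Let $\gamma\leq\mu\leq m$. Then $\Re\varphi_\mu(\xi)\geq c|\xi|^\alpha$ for
$|\xi|\geq1$, and $U_\mu$ has a smooth density $f_\mu$ such that for all
$\beta\in\N_0^d$ and $j\in\N_0$,
\[
|\partial^\beta f_\mu(x)|\leq C(1+|x|)^{-j}\,,\qquad x\in\Rd\,.
\]
\end{lemma}

\begin{proof}
Let $|\xi|\geq1$. Since $1-\cos u\geq u^2/3$ for $|u|\leq1$ and $\gamma$ is
radial, \eqref{eq:V} gives
\[
\Re\varphi_\mu(\xi)\geq\frac13\int_{|z|<1/|\xi|}\sprod{\xi}{z}^2\gamma(z)\,dz
\geq\frac{|\xi|^2\,V(1/|\xi|)}{3d\kappa}\geq\frac{|\xi|^\alpha}{3d\kappa c_0}\,.
\]
Differentiating under the integral sign and using \eqref{eq:var}, we see that on
all of $\Rd$ the first partial derivatives of $\varphi_\mu$ are bounded by
$|\xi|$, and those of higher order by $1$. So every derivative of
$e^{-\varphi_\mu}$ is bounded by $e^{-\Re\varphi_\mu}$ times a polynomial in
$|\xi|$ that depends only on the order of the derivative. Consequently each
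Schwartz seminorm of $e^{-\varphi_\mu}$ has a bound depending only on that
seminorm and on $d$, $\kappa$, $c_0$. The claim follows, because the inverse
Fourier transform is continuous on the Schwartz space.
\end{proof}

By \eqref{eq:law} and Lemma~\ref{lem:schwartz}, $X$ has the smooth density
\begin{equation}\label{eq:q}
q=e^{-\Lambda}\sum_{k=0}^\infty\frac1{k!}\,f_m*\mb^{*k}.
\end{equation}
The series may be differentiated term by term, since
$\|\partial^\beta f_m*\mb^{*k}\|_\infty\leq\|\partial^\beta f_m\|_\infty$.

\section{Upper bounds}\label{sec:up}

\begin{proposition}\label{prop:up}
Assume \eqref{eq:H}. For all $\beta\in\N_0^d$ and $x\in\Rd$,
\[
|\partial^\beta q(x)|\leq C\Big(1\wedge\frac{V(|x|)}{|x|^{d+2}}\Big).
\]
\end{proposition}

\begin{proof}
Let $F=|\partial^\beta f_m|$. By \eqref{eq:q} and Lemma~\ref{lem:schwartz},
\begin{equation}\label{eq:series}
|\partial^\beta q|\leq\sum_{k=0}^\infty\frac1{k!}\,F*\mb^{*k}\leq e\|F\|_\infty\leq C\,.
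\end{equation}
This suffices for $|x|\leq1$, where $V(|x|)|x|^{-d-2}\geq1/c_0$ by \eqref{eq:V}.

Let $|x|>1$, $k\in\N_0$ and $\rho=|x|/(k+1)$. For $|z|\geq\rho$,
Lemma~\ref{lem:schwartz} gives $F(z)\leq C\rho^{-d-2}$, while \eqref{eq:kappa}
and \eqref{eq:basic} give $m(z)\leq\kappa tr^dg(r\rho)\leq C\rho^{-d-2}V(\rho)$.
Since $V(\rho)\leq V(|x|)$ and $1\leq c_0V(1)\leq c_0V(|x|)$, we get
\begin{equation}\label{eq:far}
F(z)+\mb(z)\leq C\rho^{-d-2}\,V(|x|)\,,\qquad|z|\geq\rho\,.
\end{equation}
If $z_0+\dots+z_k=x$, then $|z_i|\geq\rho$ for some $i$. Hence $F*\mb^{*k}(x)$ is
at most a sum of $k+1$ convolutions, in each of which one factor is restricted to
$B_\rho^c$. We bound that factor by \eqref{eq:far} and integrate the others,
using $\|F\|_1\leq C$ and $\|\mb\|_1\leq1$. The result is
\[
F*\mb^{*k}(x)\leq C\,(k+1)^{d+3}\,\frac{V(|x|)}{|x|^{d+2}}\,,
\]
with $C$ independent of $k$. It remains to insert this into \eqref{eq:series}.
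\end{proof}

\section{Lower bounds}\label{sec:low}

We begin with the symmetric small jumps, that is, with $U_\gamma$.

\begin{lemma}\label{lem:moment}
Assume \eqref{eq:H}. Then $f_\gamma(x)\geq c$ for $|x|\leq5$.
\end{lemma}

\begin{proof}
Let $S$ be the first coordinate of $U_\gamma$. It has all moments by
Lemma~\ref{lem:schwartz}. Since $\gamma$ is symmetric,
\[
\E e^{iuS}=\exp\sum_{l=1}^\infty a_l\,\frac{(iu)^{2l}}{(2l)!}\,,
\qquad\text{where}\quad a_l=\int_{|z|<1}z_1^{2l}\,\gamma(z)\,dz\geq0\,.
\]
We compare the coefficients of $(iu)^{2k}$ on both sides. All contributions on
the right are non-negative, so keeping only the one from $l=1$ we obtain
\[
\E S^{2k}\geq\frac{(2k)!}{k!}\Big(\frac{a_1}{2}\Big)^k
\geq\Big(\frac{ka_1}{2}\Big)^k,\qquad k\in\N\,.
\]
By \eqref{eq:V} we have $a_1\geq V(1)/(d\kappa)\geq1/(d\kappa c_0)$. Fix
$k=\lceil52\,d\kappa c_0\rceil$, so that $\E S^{2k}\geq26^k$.

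The density $f_\gamma$ is radially non-increasing (Lemma~\ref{lem:unimodal}).
Thus $f_\gamma(y)\leq f_\gamma(x)$ whenever $|x|\leq5<|y|$, and
\[
26^k\leq\int_{\Rd}|y|^{2k}f_\gamma(y)\,dy
\leq25^k+\sqrt{f_\gamma(x)}\int_{\Rd}|y|^{2k}\sqrt{f_\gamma(y)}\,dy
\leq25^k+C\sqrt{f_\gamma(x)}\,.
\]
The last step uses Lemma~\ref{lem:schwartz} with $j=4k+2d+2$. Hence
$f_\gamma(x)\geq C^{-2}$.
\end{proof}

\begin{proposition}\label{prop:low}
Assume \eqref{eq:H}. Then $q(x)\geq c\,(1\wedge m(x))$ for all $x\in\Rd$.
\end{proposition}

\begin{proof}
By \eqref{eq:var} and Chebyshev's inequality, $\PP(|U_{m-\gamma}|\leq2)\geq3/4$.
Since $\varphi_m=\varphi_\gamma+\varphi_{m-\gamma}$, Lemma~\ref{lem:moment} yields
\begin{equation}\label{eq:near}
f_m(x)=\E f_\gamma(x-U_{m-\gamma})\geq c\,,\qquad|x|\leq3\,.
\end{equation}
By \eqref{eq:q} we have $q\geq e^{-1}(f_m+f_m*\mb)$, which settles the case
$|x|\leq3$. If $|x|>3$, let $D=B(x-x/|x|,1)$. Each $z\in D$ satisfies
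$1<|z|<|x|$ and $|x-z|<2$. In particular
$\mb(z)\geq\gamma(z)\geq\gamma(x)\geq m(x)/\kappa$, and \eqref{eq:near} gives
\[
f_m*\mb(x)\geq\int_Df_m(x-z)\,\mb(z)\,dz\geq c\,m(x)\,.\qedhere
\]
\end{proof}

\section{Equivalent conditions}\label{sec:eq}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r_\infty=\infty$. As $t$ runs over $(0,T)$, the number $r_t$ runs over
$(0,r_T)$, and $r_T$ is finite exactly when $T$ is. Since $h/K$ is continuous on
$(0,\infty)$, condition (a) is equivalent to
\begin{equation}\label{eq:a}
c_0:=\sup_{0<s<r_T}\frac{h(s)}{K(s)}<\infty\,.
\end{equation}

{\it (a) implies (b) and (c).} For every $t<T$ the condition \eqref{eq:H} holds
with $r=r_t$ and with the constant $c_0$ of \eqref{eq:a}. Since
$t\Re\Psi(\xi/r)\geq\Re\varphi_m(\xi)$, Lemma~\ref{lem:schwartz} gives
\[
\int_{\Rd}e^{-t\Re\Psi(\xi)}\,d\xi
\leq r^{-d}\int_{\Rd}e^{-\Re\varphi_m(\xi)}\,d\xi\leq Cr^{-d},
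\]
which is (b). Next, $p(t,x+tb_r)=r^{-d}q(x/r)$, and
\[
\frac{V(|x|/r)}{(|x|/r)^{d+2}}=r^d\,\frac{tK(|x|)}{|x|^d}\,,\qquad
m(x/r)=r^d\,t\,n(x)\,.
\]
So Propositions~\ref{prop:up} and~\ref{prop:low} are the two inequalities in (c).

{\it Each of (b) and (c) implies (a).} By Fourier inversion in the case of (b),
and by taking $\beta=0$ in the case of (c), there is $M<\infty$ such that for
every $t<T$ the vector $X$ has a density bounded by $M$. Let
$v=V(1)=K(r_t)/h(r_t)$. By \eqref{eq:var} and Chebyshev's inequality,
$\PP(|U_m|^2<2v)\geq1/2$. We keep only the term $k=0$ in \eqref{eq:law}, a
formula that does not require \eqref{eq:H}, and get
\[
\frac1{2e}\leq\PP(|X|^2<2v)\leq M\,\frac{\omega_d}{d}\,(2v)^{d/2}.
\]
Thus $v$ is bounded away from zero uniformly in $t<T$, which is \eqref{eq:a}.

The equivalence of (d) and (e) is Lemma~\ref{lem:profile} below.
\end{proof}

\begin{remark}
The proof shows that the constants in (b) and (c) depend only on $d$, $\kappa$,
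$\beta$ and the number $c_0$ in \eqref{eq:a}. In \cite[Corollaries~5.5 and~5.6]{GS}
the constant in the lower bound is also allowed to depend on the profile $g$
itself.
\end{remark}

\section{Appendix -- unimodal functions}\label{sec:app}

Call a non-negative function on $\Rd$ {\it unimodal} if it is a non-increasing
function of $|x|$. We include the proofs of the following two known lemmas for
completeness.

\begin{lemma}[\cite{W}]\label{lem:unimodal}
Under \eqref{eq:H} the density $f_\gamma$ is unimodal.
\end{lemma}

\begin{proof}
The convolution of two integrable unimodal functions is unimodal. Indeed, by the
layer-cake formula it is enough to consider indicators of centred balls, and the
volume of $B_a\cap B(x,a')$ is a non-increasing function of $|x|$, as one sees by
slicing along lines parallel to $x$.

For $l\in\N$ the function $\gamma_l=(\gamma\wedge l)\ind_{B_1}$ is integrable and
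unimodal. By symmetry, $U_{\gamma_l}$ has the compound Poisson law
$e^{-\|\gamma_l\|_1}\sum_{k\geq0}\gamma_l^{*k}/k!$. Convolving this law with
$\ind_{B_\varepsilon}$, we see that $x\mapsto\PP(U_{\gamma_l}\in B(x,\varepsilon))$
is unimodal. As $l\to\infty$ we have $\varphi_{\gamma_l}\to\varphi_\gamma$
pointwise, so $U_{\gamma_l}\to U_\gamma$ in law. The limit has the continuous
density $f_\gamma$, hence $x\mapsto\int_{B(x,\varepsilon)}f_\gamma$ is unimodal.
Now divide by the volume of $B_\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}[{\cite[Lemma~7.3]{GS}}]\label{lem:profile}
Conditions {\it (d)} and {\it (e)} of Theorem~\ref{thm:main} are equivalent.
\end{lemma}

\begin{proof}
Let $G(r)=\int_0^rs^{d+1}g(s)\,ds$. By \eqref{eq:kappa} we have
$G(r)\approx r^2K(r)>0$, and (d) says that for some $a\geq1$,
\begin{equation}\label{eq:G}
G(r)\leq a\,r^{d+2}g(r)\,,\qquad0<r<R\,.
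\end{equation}
Assume \eqref{eq:G}. The function $\log G$ is locally absolutely continuous, and
$(\log G)'(r)\geq1/(ar)$ for almost every $r<R$. Hence, for $0<\lambda\leq1$ and
$0<r<R$,
\[
\frac{(\lambda r)^{d+2}g(\lambda r)}{d+2}\leq G(\lambda r)
\leq\lambda^{1/a}G(r)\leq a\lambda^{1/a}r^{d+2}g(r)\,.
\]
This is (e) with $\eta=2-1/a$ and $c=1/(a(d+2))$. Conversely, (e) gives
\[
G(r)\leq\frac{g(r)}{c}\int_0^rs^{d+1}\Big(\frac rs\Big)^{d+\eta}ds
=\frac{r^{d+2}g(r)}{c\,(2-\eta)}\,,\qquad0<r<R\,,
\]
and \eqref{eq:G} follows.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BG}
R.~M. Blumenthal and R.~K. Getoor.
Some theorems on stable processes.
{\em Trans. Amer. Math. Soc.}, 95:263--273, 1960.

\bibitem{BGR}
K.~Bogdan, T.~Grzywny, and M.~Ryznar.
Density and tails of unimodal convolution semigroups.
{\em J. Funct. Anal.}, 266:3543--3571, 2014.

\bibitem{BS}
K.~Bogdan and P.~Sztonyk.
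Estimates of the potential kernel and Harnack's inequality for the anisotropic
fractional Laplacian.
{\em Studia Math.}, 181:101--123, 2007.

\bibitem{GRT}
T.~Grzywny, M.~Ryznar, and B.~Trojan.
Asymptotic behaviour and estimates of slowly varying convolution semigroups.
arXiv:1606.04178.

\bibitem{GS}
T.~Grzywny and K.~Szczypkowski.
Estimates of heat kernels of non-symmetric L\'evy processes.
arXiv:1710.07793.

\bibitem{GS2}
T.~Grzywny and K.~Szczypkowski.
L\'evy processes: concentration function and heat kernel bounds.
arXiv:1907.00778.

\bibitem{KS}
K.~Kaleta and P.~Sztonyk.
Estimates of transition densities and their derivatives for jump L\'evy processes.
{\em J. Math. Anal. Appl.}, 431:260--282, 2015.

\bibitem{KK}
V.~Knopova and A.~Kulik.
Intrinsic small time estimates for distribution densities of L\'evy processes.
arXiv:1208.1348.

\bibitem{Sato}
K.~Sato.
{\em L\'evy Processes and Infinitely Divisible Distributions}.
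Cambridge University Press, 1999.

\bibitem{SSW}
R.~L. Schilling, P.~Sztonyk, and J.~Wang.
Coupling property and gradient estimates of L\'evy processes via the symbol.
{\em Stochastic Process. Appl.}, 122:1128--1149, 2012.

\bibitem{Sz}
P.~Sztonyk.
Transition density estimates for jump L\'evy processes.
{\em Stochastic Process. Appl.}, 121:1245--1265, 2011.

\bibitem{W}
T.~Watanabe.
The isoperimetric inequality for isotropic unimodal L\'evy processes.
{\em Z. Wahrsch. Verw. Gebiete}, 63:487--499, 1983.

\end{thebibliography}

\end{document}
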